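\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{question}{Question}
\newtheorem{intro}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{vol}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Counterexamples and rigidity in the homothety conjecture for flotation and buoyancy on a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
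\subjclass[2020]{Primary 52A10; Secondary 53A15, 34L40, 37K35}
\keywords{homothety conjecture, body of flotation, body of buoyancy, affine perimetral density, Lam\'e equation}

\begin{abstract}
B. Zawalski asked whether a convex body whose bodies of flotation and buoyancy are homothetic must be an ellipsoid. He proved this on a plane when the chords of flotation cut off $\frac13$ of the affine perimeter. We show that the answer is negative: there are symmetric real-analytic planar counterexamples for almost every density and for all small densities. We also show that the existence of a smooth counterexample with affine perimetral density $\rho$ is a Diophantine property of $\rho$, and we determine it outside finitely many intervals. In particular, Zawalski's theorem extends to $\frac14$, $\frac15$, $\frac16$ and all $\frac j{2j+1}$, and it fails for every $\rho<\frac15$ other than $\frac16$.
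\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K\subset\mathbb R^d$ be a convex body and let $0<\delta<\frac12\Vol_d(K)$. The hyperplanes that cut off from $K$ a cap of volume $\delta$ envelop the \emph{body of flotation} $F_\delta(K)$. The centroids of these caps form the boundary of the \emph{body of buoyancy} $B_\delta(K)$. For an ellipsoid, all three bodies are homothetic.

C. Sch\"utt and E.M. Werner \cite{SW} asked whether the homothety of $K$ and $F_\delta(K)$ characterizes ellipsoids. E.M. Werner and D. Ye \cite{WY} confirmed this for smooth $K$ and small $\delta$, depending on $K$. Planar counterexamples for a countable set of densities were found in \cite{ANRSY}. We study a companion problem.

\begin{question}[Zawalski {\cite[Question~3]{Z}}]
Does the homothety of $F_\delta(K)$ and $B_\delta(K)$ force $K$ to be an ellipsoid?
\end{question}

Call a planar body $K$ a \emph{solution} if $F_\delta(K)$ and $B_\delta(K)$ are homothetic, with positive ratio, for a given $\delta$. Its \emph{density} is $\delta/\Vol_2(K)$. B. Zawalski \cite{Z} proved that all chords of flotation of a $C^2$ solution cut off the same fraction $\rho\in(0,\frac12)$ of the affine perimeter. We call $\rho$ the \emph{perimetral density}. The main theorem of \cite{Z} says that a solution with $\rho=\frac13$ is an ellipse. The case $\rho=\frac14$ was left open there, and we know of no later progress. Our first result answers the Question in the negative.

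\begin{intro}\label{thm:A}
Almost every number in $(0,\frac12)$, and every sufficiently small positive number, is the density of a centrally symmetric solution which has real-analytic boundary of positive curvature and is not an ellipse.
\end{intro}

For the perimetral density we can say much more. Throughout the paper we write $\alpha=\pi\rho$ and $t=\cot\alpha$. For integers $2\le m<n/2$ let
\begin{align*}
I_{n,m}&=\Big\{\rho\in(0,\tfrac12):\ 0<\pi(m-n\rho)<\arg\Big(\frac{n^2-1}3-t^2+int\Big)\Big\},\\
J_{n,m}&=\Big\{\rho\in(0,\tfrac12):\ 0<\pi(m-n\rho)<\arg\Big(\frac{n^2}4-t^2+int\Big)=2\arctan\frac{2t}n\Big\},
\end{align*}
and let $\mathcal I$ be the union of all $I_{n,m}$. The sets $I_{n,m}\subset J_{n,m}$ are intervals with right endpoint $m/n$. For large $n$, their lengths are about $3t/(\pi n^2)$ and $4t/(\pi n^2)$.

\begin{intro}\label{thm:B}
Every $\rho\in\mathcal I$ is the perimetral density of a solution which has real-analytic boundary of positive curvature and is not an ellipse. The set $\mathcal I$ is open, has full measure in $(0,\frac12)$, and contains $(0,\frac15)\setminus\{\frac16\}$.
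\end{intro}

\begin{intro}\label{thm:C}
Let $K$ be a solution which is not an ellipse. Assume that $\partial K$ is of class $C^\infty$ with positive curvature, or that $\partial K$ is of class $C^2$ and $\rho$ is rational. Then $\rho\in J_{n,m}$ for some $(n,m)$. Moreover, there is an absolute constant $n_0$ such that either $\rho\in\mathcal I$, or $\rho\in J_{n,m}$ with $n\le n_0$.
\end{intro}

\begin{intro}\label{thm:D}
A solution with boundary of class $C^2$ and perimetral density $\frac14$, $\frac15$, $\frac16$ or $\frac j{2j+1}$, $j\ge1$, is an ellipse. For $C^\infty$ boundaries of positive curvature, the same holds for uncountably many $\rho$.
\end{intro}

Thus the theorem of \cite{Z} holds for $\rho=\frac1q$ if and only if $q\in\{3,4,5,6\}$. Outside finitely many intervals $J_{n,m}$, smooth counterexamples exist if and only if $\rho\in\mathcal I$. In particular, this criterion is exact on $(0,\frac15]$ and near $\frac12$. We expect it to be exact everywhere, but we have not proved this, and we have not computed $n_0$. We also say nothing about $d\ge3$.

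The Euclidean prototype of these results is Ulam's floating body problem, studied by H. Auerbach \cite{Au}. There, rigidity is known for the perimetral densities $\frac13,\frac14,\frac15,\frac25$ \cite{BMO,AK} and $\frac16$ \cite{AKZ}, while F. Wegner \cite{We} constructed non-circular examples from elliptic functions. M. Bialy, G. Bor and S. Tabachnikov \cite{BBT} found centroaffine analogues of Wegner's curves as self-B\"acklund curves with a Lam\'e potential. We owe the plan of our construction to these last two papers.

In our setting, passing from one end of a chord to the other turns out to be the B\"acklund transformation of the Sawada--Kotera equation \cite{SK}, whose connection with affine curves is due to K.-S. Chou and C. Qu \cite{CQ}. The curves we use satisfy a variational equation that appears in the work of S. Verpoort \cite{V}. For rigidity, we count the branch points of a third-order Floquet problem, as in \cite{Mc,BK}, and then use conformal maps onto slit domains, as in \cite{MO}. The link between spectral gaps and lattice points was suggested by the theory of Harnack curves \cite{KO}.

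Section~\ref{sec:def} fixes the notation. In Section~\ref{sec:aux} we study the chord transformation, a family of Lam\'e ovals, and the Floquet multipliers of a convex curve. The theorems are proved in Section~\ref{sec:proofs}.

\section{Definitions and basic concepts}\label{sec:def}

\subsection{Affine curves and chords of flotation}

The affine arc length of a curve $\bx$ is $\int\det(\bx',\bx'')^{1/3}$. A curve $\gamma$ parametrized by it satisfies $\det(\gamma',\gamma'')=1$ and $\gamma'''+k\gamma'=0$, where $k$ is the \emph{affine curvature}. The function $k$ determines $\gamma$ up to an affine map of determinant $1$, and it is constant only for conics. Blaschke's affine isoperimetric inequality \cite{Bl} states that the affine perimeter $L$ of a smooth oval $K$ satisfies $L^3\le8\pi^2\Vol_2(K)$, with equality only for ellipses.

Let $\bx$ and $\by$ be the endpoints of a chord moving counterclockwise along a $C^2$ boundary $\partial K$, and let $\bc=\by-\bx$. We use the following formulas from \cite[\S3.1]{Z}. The area of the cap has derivative $\frac12\det(\bc,\bx'+\by')$. If this area is identically $\delta$, then the chords touch their envelope at $\frac12(\bx+\by)$, and the centroid of the cap has velocity $\frac1{6\delta}\det(\bx',\bc)\,\bc$. Comparing the two velocities, as in \cite[\S4.1]{Z}, we see that $K$ is a solution with these chords of flotation if and only if
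\begin{equation}\label{eq:chord}
\bx'+\by'=\phi\,\bc,\qquad\phi=\mu\det(\bx',\bc),
\end{equation}
for a constant $\mu>0$. In that case $\phi>0$, and the envelope is convex.

\subsection{Hill's equation}

We refer to \cite{MW} for the following facts. The \emph{rotation number} $Y$ of a real second-order linear equation with periodic coefficients is half the mean number of zeros of a solution per period. It depends continuously on the coefficients. The two Floquet multipliers have arguments $\pm2\pi Y$, so they are real exactly when $2Y\in\mathbb Z$. For $\psi''+(a+V(s))\psi=0$, the number $Y$ increases strictly from $0$ to $\frac12$ as $a$ goes from the lowest periodic to the lowest antiperiodic eigenvalue.

\subsection{The phase function}

For $\nu\ge2$ and $a>0$ put
\[
b=b(\nu)=\frac{\nu^2-1}3,\qquad q(\nu)=\frac{\sqrt{b-1}+i\nu}2,\qquad\vartheta_a(\nu)=\arg(b-a^2+ia\nu)=\arg\frac{q(\nu)-a}{q(\nu)+a}.
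\]
Note that $|q(\nu)|^2=b$. Let
\[
Q(b,b')=b^2+bb'+b'^2-b-b',\qquad S(b,b')=\frac{b+b'-\frac13}{Q(b,b')}.
\]
With $b'=1+a^2$, differentiation gives
\begin{equation}\label{eq:theta}
\partial_\nu\vartheta_a=-aS(b,b'),\qquad0<\partial_a\vartheta_a=\nu\,\frac{b+b'-1}{Q(b,b')}\le\frac\nu b.
\end{equation}
For $b\ge1$ and $b'>1$ we also have
\begin{equation}\label{eq:S}
\partial_bS=-\frac{b^2+2bb'-\frac23b-\frac13(b'-1)}{Q^2}<0,\qquad0<S(0,b')-S(b,b')\le\frac{b^2}{Q(b,b')}S(0,b').
\end{equation}
In particular, $\vartheta_a(\nu)$ is decreasing and convex in $\nu$.

By \eqref{eq:theta}, the function $\alpha\mapsto n\alpha+\vartheta_{\cot\alpha}(n)$ has derivative $nb(b-1)/Q>0$, so it increases from $\pi$ to $n\pi/2$. Hence $I_{n,m}=(\rho_{n,m},m/n)$, where $\pi\rho_{n,m}$ is the unique point at which this function equals $m\pi$. If $m/n$ stays in a compact subset of $(0,\frac12)$, then
\begin{equation}\label{eq:rho}
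\rho_{n,m}=\frac mn-\frac{3\cot(\pi m/n)}{\pi n^2}+O(n^{-4}).
\end{equation}

\section{Auxiliary results}\label{sec:aux}

\subsection{The chord transformation}

The last identity below recovers the result of \cite{Z} that $\rho$ is well defined.

\begin{proposition}\label{prop:ids}
If $C^2$ curves $\bx,\by$ satisfy \eqref{eq:chord} with a constant $\mu\ne0$, then
\[
\mu\det(\bc,\bx'')=\phi^2-\phi',\qquad\mu\det(\bc,\by'')=\phi^2+\phi',\qquad\det(\bx',\bx'')=\det(\by',\by'').
\]
\end{proposition}

\begin{proof}
By \eqref{eq:chord}, $\phi=\mu\det(\bx',\bc)=\mu\det(\bc,\by')$ and $\mu\det(\bx',\by')=\phi^2$. Differentiating the two expressions for $\phi$ gives the first two identities. For the third, substitute $\by'=\phi\bc-\bx'$ and $\by''=(\phi'+\phi^2)\bc-2\phi\bx'-\bx''$ and use the first.
\end{proof}

\begin{proposition}\label{prop:reg}
A $C^2$ solution with rational $\rho$ has $C^\infty$ boundary of positive curvature.
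\end{proposition}

\begin{proof}
Let $\bx_0$ be the Euclidean arc length parametrization, and let $\bx_{j+1}$ be the end of the chord of flotation $\bc_j$ starting at $\bx_j$. By the implicit function theorem, every $\bx_j$ is as smooth as $\partial K$. By Proposition~\ref{prop:ids}, each $\det(\bx_j',\bx_j'')$ equals the curvature $\varkappa$ at $\bx_0$. The Pl\"ucker relation for $\bc_{j-1},\bc_j,\bx_j',\bx_j''$ then gives
\[
\mu^2\varkappa\,\frac{\det(\bc_{j-1},\bc_j)}{\phi_{j-1}\phi_j}=\phi_{j-1}+\phi_j+(\log\phi_{j-1})'-(\log\phi_j)'.
\]
Let $q$ be the denominator of $\rho$. Where $\varkappa>0$, the affine arc length is strictly increasing, so $\bx_q=\bx_0$. There we get
\[
\mu^2\varkappa\sum_{j=1}^q\frac{\det(\bc_{j-1},\bc_j)}{\phi_{j-1}\phi_j}=2\sum_{j=1}^q\phi_j>0.
\]
This identity persists on the closure of the non-empty open set $\{\varkappa>0\}$, so that set is closed and $\varkappa>0$ everywhere. The identity also expresses $\varkappa$ through the $\bx_j$ and $\bx_j'$. Hence $\partial K\in C^l$ implies $\partial K\in C^{l+1}$.
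\end{proof}

Now let $\gamma$ be smooth and parametrized by affine arc length. Given a smooth function $\phi$ and a constant $\mu\ne0$, put
\[
\cL=\partial^3+k\partial,\qquad\tilde\cL=\partial^3+(k-6\phi')\partial,\qquad D=\cL+2\mu+2(\phi^2-\phi')\partial+2\phi\partial^2.
\]

\begin{proposition}\label{prop:darboux}
The curves $\bx=\gamma$ and $\by$ satisfy \eqref{eq:chord} if and only if $\by=D\gamma/2\mu$ and
\begin{equation}\label{eq:riccati}
\phi''-3\phi\phi'+\phi^3+k\phi=2\mu.
\end{equation}
In that case $\by$ is parametrized by affine arc length, has affine curvature $k-6\phi'$, and
\begin{equation}\label{eq:intertwine}
(\partial-\phi)D=(\partial+\phi)(\cL-2\mu),\qquad\tilde\cL D=D\cL.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ids}, \eqref{eq:chord} implies $\mu\bc=(\phi^2-\phi')\gamma'+\phi\gamma''$, that is, $\by=D\gamma/2\mu$. Conversely, this formula gives the second equation in \eqref{eq:chord}. Let $\mathcal R$ be the left side of \eqref{eq:riccati}. Expanding, we find
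\[
(\partial-\phi)D-(\partial+\phi)(\cL-2\mu)=2(2\mu-\mathcal R)\partial.
\]
Applied to $\gamma$, this shows that the first equation in \eqref{eq:chord} is equivalent to \eqref{eq:riccati}. It also gives the first identity in \eqref{eq:intertwine}.

Put $V=k-3\phi'$ and $\mathcal M=\partial^3+V\partial+V'+3\phi\phi'$. Since $\mathcal R=\phi''+\phi^3+V\phi$ is constant, another expansion gives $(\partial+\phi)\cL=\mathcal M(\partial+\phi)$ and $(\partial-\phi)\tilde\cL=\mathcal M(\partial-\phi)$. Hence $(\partial-\phi)\tilde\cL D=(\partial-\phi)D\cL$, and the first factor cancels. Thus $\tilde\cL\by=0$, while $\det(\by',\by'')=1$ by Proposition~\ref{prop:ids}.
\end{proof}

\subsection{Lam\'e ovals}\label{sec:lame}

Fix $n\ge5$ and identify $\mathbb R^2$ with $\mathbb C$. Let $\sn$ be the Jacobi function with squared modulus $\tau\in[0,1)$, and let $2\omega$ be the period of $\sn^2$. Consider
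\[
\psi''+k\psi=0,\qquad k(s)=a-6\tau\sn^2s.
\]
For $a=a_0=2(1+\tau-\sqrt{1-\tau+\tau^2})$ this equation has the positive periodic solution $1-\frac12a_0\sn^2$. For $a=1+\tau$ it has the antiperiodic solution $\sn'$. Hence there is a unique $a=a(\tau)\in(a_0,1+\tau)$ with rotation number $1/n$. It is continuous in $\tau$, with $a(0)=4/n^2$ and $a(\tau)\to2$ as $\tau\to1$.

Let $\gamma'$ be the Floquet solution with $\gamma'(0)>0$ and $\det(\gamma',\gamma'')=1$. Its argument grows by $2\pi/n$ per period. Since $k$ is even, it has a primitive $\gamma$ with
\begin{equation}\label{eq:sym}
\gamma(s+2\omega)=e^{2\pi i/n}\gamma(s),\qquad\gamma(-s)=-\overline{\gamma(s)}.
\end{equation}
This is a closed real-analytic curve of positive curvature and turning number one. So it bounds a convex body $K_\tau$, of affine perimeter $2n\omega$. The body $K_\tau$ is an ellipse only for $\tau=0$, and it is centrally symmetric for even $n$. By \eqref{eq:sym}, the vectors $\gamma(\omega)$, $\gamma'(\omega)$, $\gamma''(\omega)$ have arguments $\frac\pi n-\frac\pi2$, $\frac\pi n$, $\frac\pi n+\frac\pi2$.

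\begin{proposition}\label{prop:polygon}
As $\tau\to1$, uniformly for $s\in[0,\omega]$,
\[
\gamma'(s)/\gamma'(0)=\sech^2s+o(1),\qquad\gamma(s)/\gamma'(0)=\tanh s-i\cot(\pi/n)+o(1).
\]
In particular, $K_\tau/\gamma'(0)$ tends to a regular $n$-gon.
\end{proposition}

\begin{proof}
Write $\gamma'/\gamma'(0)=f+ig$, so that $0\le g\le f\tan(\pi/n)$ on $[0,\omega]$. Locally uniformly, $k\to6\sech^2s-4$, and so the even solution $f$ tends to $\sech^2s$. The function $g$ is a multiple of the odd solution with unit initial slope, whose limit is unbounded. Therefore $g\to0$ locally uniformly.

For $\tau$ near $1$ we have $k\le-1$ on $[2,\omega]$, and $f'(\omega)<0$. By the maximum principle, $f(s)\le f(2)\cosh(\omega-s)/\cosh(\omega-2)=O(e^{-s})$ there. This proves the first formula and allows us to integrate it. The purely imaginary constant $\gamma(0)/\gamma'(0)$ is determined by the argument of $\gamma(\omega)$.
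\end{proof}

For $r\in(0,2\omega)$ define
\[
\eta(s)=\frac{\sn'r}{\sn r}+\tau\sn r\sn s\sn(s-r),\qquad A=\Big(\frac1{\sn^2r}+\frac{1+\tau-a}3\Big)^{1/2},\qquad\phi=A-\eta,
\]
and
\[
\boldsymbol w=\gamma'(r/2)+\phi(r/2)\gamma(r/2),\qquad\beta(\tau,r)=\pi+2\arg\boldsymbol w.
\]
We shall see that $\phi>0$. Hence $\Re\boldsymbol w>0$, and $\beta$ is continuous when we use the principal argument.

\begin{proposition}\label{prop:lame}
If $\beta(\tau,r)=2\pi m/n$ with $2\le m<n/2$, then $K_\tau$ is a solution whose chords of flotation join $\gamma(s)$ to $\gamma(s+2m\omega-r)$. Its perimetral density is $(m-r/2\omega)/n$.
\end{proposition}

\begin{proof}
Put $U=\tau\sn^2s$, $\tilde U=\tau\sn^2(s-r)$ and $R=\sn^{-2}r$. The addition theorem for $\sn$ gives
\[
\eta'=U-\tilde U,\qquad\eta^2=U+\tilde U+R-1-\tau.
\]
Thus $\eta^2<R<A^2$, so $\phi>0$. Also $k(s)-6\phi'(s)=k(s-r)$. From $U''=6U^2-4(1+\tau)U+2\tau$ we get $\eta'''=(6\eta^2-6R+2+2\tau)\eta'$, and so
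\[
\phi''=-2\eta^3+(6R-2-2\tau)\eta+\mathrm{const},\qquad k-3\phi'=a+3R-3-3\tau-3\eta^2.
\]
When these are substituted into $\phi''+\phi^3+(k-3\phi')\phi$, the terms in $\eta^3$, $\eta^2$ and $\eta$ cancel. So \eqref{eq:riccati} holds with some constant $\mu$. If $\mu$ were zero, then $\exp(-\int\phi)$ would solve $\cL\psi=0$, although all solutions of that equation are periodic. Hence $\mu\ne0$.

By Proposition~\ref{prop:darboux}, $\by=D\gamma/2\mu$ is the image of $\gamma(s-r)$ under an affine map of determinant $1$. This map commutes with the rotation by $2\pi/n$, so it is a rotation about the origin, say by $\beta'$. At $s=r/2$, equations \eqref{eq:chord} and \eqref{eq:sym} give $\boldsymbol w=\phi\by-\by'=-e^{i\beta'}\overline{\boldsymbol w}$. Hence $e^{i\beta'}=e^{i\beta}$ and $\by(s)=\gamma(s+2m\omega-r)$. Now $\det(\gamma',\by-\gamma)>0$ by convexity, so $\mu>0$, and \eqref{eq:chord} shows that $K_\tau$ is a solution.
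\end{proof}

\subsection{Floquet multipliers of a convex curve}\label{sec:floquet}

In this subsection $K$ is any convex body with $C^\infty$ boundary of positive curvature, scaled to have affine perimeter $2\pi$. Let $M(z)$ be the monodromy of $\cL\psi=z\psi$. Its eigenvalues $w_1,w_2,w_3$ are the \emph{multipliers}, and $\mathfrak D(z)=\prod_{i<j}(w_i-w_j)^2$ is a real entire function. If $\cL\psi=z\psi$ and $\cL\chi=-z\chi$, then $\psi''\chi'-\psi'\chi''-z\psi\chi$ is constant. So the multipliers at $-z$ are the inverses of those at $z$. As $w_1w_2w_3=1$, the function $\mathfrak D$ is even.

\subsubsection{The positive solution}
Let $f_s$ be the affine function on the plane such that $f_s\circ\gamma$ has the same $2$-jet at $s$ as $\psi$. Then $\cL\psi=z\psi$ becomes
\[
\partial_sf_s=z\,f_s(\gamma(s))\,\det(\gamma'(s),\,\cdot-\gamma(s)),
\]
and the last factor is nonnegative on $K$. So for $z>0$ the map $M(z)$ sends every nonzero affine function that is nonnegative on $K$ to one that is positive on $K$. By the Perron--Frobenius theorem, there is a simple, strictly dominant multiplier $w_1>1$ with a positive Floquet solution $\psi_1$.

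Conversely, let $\psi$ be a positive Floquet solution with multiplier greater than $1$. Integrating the equation from $-\infty$ shows that $f_s\ge0$ on $K$, so $\psi$ is a multiple of $\psi_1$. The same statements hold for $z<0$ after reversing $s$.

By the divergence theorem, $M(z)f=f+z\Vol_2(K)(3f(\boldsymbol g)-f)+O(z^2)$, where $\boldsymbol g$ is the centroid of $K$. Hence
\begin{equation}\label{eq:small}
w_1=1+2\Vol_2(K)z+O(z^2),\qquad w_{2,3}=1-\Vol_2(K)z+O(z^2).
\end{equation}
In particular, $w_1$ and $\psi_1$ are analytic at $0$, where $\psi_1$ is constant, and $\mathfrak D=O(z^8)$.

For $z\ge0$, the functions $(\psi/\psi_1)'$ solve a real periodic second-order equation with multipliers $w_2/w_1$ and $w_3/w_1$. Let $Y(z)$ be its rotation number. Then $Y(0)=1$, and $\mathfrak D(z)<0$ exactly when $2Y(z)\notin\mathbb Z$.

\subsubsection{Large $z$}
Let $N$ be a large integer and let $|\sqrt3|z|^{1/3}-N-\frac12|\le\frac14$. For every cube root $\xi$ of $z$ there is a Floquet solution, continuous in $\xi$, such that
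\begin{equation}\label{eq:wkb}
\psi^{(j)}(s)=\xi^je^{\xi s}(1+O(1/N)),\qquad0\le s\le2\pi,\quad j=0,1,2.
\end{equation}
Indeed, after a constant change of basis, $(\psi,\psi'/\xi,\psi''/\xi^2)$ solves a system with matrix $\operatorname{diag}(\xi,\xi_2,\xi_3)+O(1/N)$, where $\xi_2,\xi_3$ are the other roots. The ratios $v_j$ of the last two coordinates to the first satisfy Riccati equations $v_j'=(\xi_j-\xi)v_j+O(1/N)$. Since $|\xi_j-\xi|=\sqrt3|\xi|$, the number $\xi_j-\xi$ is at distance at least $\frac14$ from $i\mathbb Z$. So $\partial-(\xi_j-\xi)$ has a uniformly bounded inverse on continuous periodic functions. The contraction principle gives a periodic solution $v_j=O(1/N)$, and \eqref{eq:wkb} follows.

Let $R_N=((N+\frac12)/\sqrt3)^3$. By \eqref{eq:wkb}, $2Y(R_N)=N+\frac12+O(1/N)$. On $|z|=R_N$, the function $\mathfrak D$ is $1+O(1/N)$ times the corresponding function for $k=0$. The latter has double zeros at $\pm(n/\sqrt3)^3$, $n=0,1,2,\dots$, and no others. Thus $\mathfrak D$ has $4N+2$ zeros in $|z|<R_N$.

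\subsubsection{The branch points}
For $3\le n\le N$, let $z_n^-\le z_n^+$ be the first and the last point of $(0,R_N)$ at which $2Y=n$. The function $\mathfrak D$ is negative just left of $z_n^-$ and just right of $z_n^+$. So these points give at least two zeros, counted with multiplicity. With their negatives and the origin, we have found $4N$ zeros. Only two remain, so by symmetry none lies off the axes.

Consequently $w_1$ continues analytically to the first quadrant. On the imaginary axis, the set of multipliers is invariant under $w\mapsto1/\bar w$, so $|w_1|=1$ near $0$ by \eqref{eq:small}. If $\mathfrak D$ had no zero on $(0,iR_N]$, then $w_1$ would stay simple, hence unimodular, along this segment. This contradicts \eqref{eq:wkb} with $\arg\xi=\pi/6$.

The count is now exhausted. The zeros of $\mathfrak D$ are a zero of order $8$ at the origin, two simple imaginary zeros $\pm2i\lambda^3/3\sqrt3$ with $\lambda>0$, and the points $\pm z_n^\pm$, $n\ge3$. Let $\cN$ be the set of $n$ with $z_n^-<z_n^+$. For $n\in\cN$, the endpoints of the \emph{gap} $[z_n^-,z_n^+]$ are simple zeros, and inside it the multipliers are real and distinct.

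\subsubsection{Uniformization}
The multipliers have trivial monodromy around each gap, each double zero and the origin. They are transposed at the two imaginary zeros and permuted cyclically along $|z|=R_N$. So, away from the gaps and their negatives, they form the same covering as the roots $\kappa$ of
\[
z=\lambda^3(\kappa^3+\kappa).
\]
For $z>0$, these roots are $\sqrt{b(\nu)-1}$, $-q(\nu)$ and $-\overline{q(\nu)}$ for some $\nu>2$. Let $E_n$ be the interval of those $\nu$ that correspond to the $n$-th gap, and let $E=\bigcup_{n\in\cN}E_n$. Let $\cD$ be the $\kappa$-plane with the \emph{slits} $\pm q(E_n)$ and $\pm\overline{q(E_n)}$ removed. Let $C_N$ be the contour in $\cD$ on which $|z|=R_N$.

The covering has no nontrivial deck transformations. So the multiplier $w(\kappa)$ satisfies $w(\bar\kappa)=\overline{w(\kappa)}$ and $w(-\kappa)=1/w(\kappa)$, and real $\kappa$ correspond to the positive solutions. Thus $w$ is holomorphic in $\cD$. It is analytic up to both sides of each slit, in the local parameter $z$ or $\sqrt{z\mp z_n^\pm}$, and there it is real and nonzero. Hence
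\[
p(\kappa)=\frac1{2\pi}\log w(\kappa),\qquad p(0)=0,
\]
is single-valued, odd, and real on the real axis. On $C_N$ we have $p=\lambda\kappa+O(1/N)$.

\begin{proposition}\label{prop:p}
We have $p(i)=i$. The function $p$ maps $\cD$ conformally onto the plane with horizontal segments removed, it preserves the quadrants, and it takes the slit $q(E_n)$ to a segment at height $n/2$. Moreover,
\begin{equation}\label{eq:prep}
\frac{p(\kappa)}\kappa=\lambda+\int_ES(1+\kappa^2,b(\nu))\,g(\nu)\dd\nu,
\end{equation}
where $g>0$ inside each $E_n$. If $\cN$ is empty, then $K$ is an ellipse.
\end{proposition}

\begin{proof}
For $z>0$, let $p_2,p_3$ be the values of $p$ at the upper and the lower non-real root. Off the gaps, $\sinh\pi(p_2-p_3)=i\sin(2\pi\Im p_2)$. The square of the left side is holomorphic near the positive axis and has two zeros at each $[z_n^-,z_n^+]$. So $\sin(2\pi\Im p_2)$ changes sign across each such interval, as does $\sin2\pi Y$. Also $\cos(2\pi\Im p_2)=\cos2\pi Y$, and $\Im p_2=Y$ at $z=R_N$ by \eqref{eq:wkb}. Therefore $\Im p_2=Y$ for all $z\ge0$. This gives $p(i)=i$ and the heights of the segments.

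The image of the boundary of a slit lies in a horizontal segment, so it does not wind around any point off that segment. By the argument principle, $p$ takes every value off the segments exactly once. The assertions on conformality follow from this and the symmetries of $p$.

Orient $q(E_n)$ by increasing $\nu$, and let $\pi g$ be the value of $p$ on its right side minus the value on its left side. This is real, and nonzero inside $E_n$ because $w_2\ne w_3$. Near the lower end, $p$ is a conformal function of the square root of the distance to that end. Since $\Im p(q(\nu))<n/2$ just before the slit and $p$ preserves orientation, $g>0$. Apply Cauchy's formula to $p-\lambda\kappa$ and combine the four symmetric slits. For real $\kappa$ we get $p-\lambda\kappa=-\int_Eg\,\partial_\nu\vartheta_\kappa\dd\nu$. By \eqref{eq:theta} and analytic continuation, this is \eqref{eq:prep}.

If $\cN$ is empty, then $p=\kappa$ and $\lambda=1$. So $w_1=1+2\pi z+O(z^2)$, and $\Vol_2(K)=\pi$ by \eqref{eq:small}. This is the equality case of the affine isoperimetric inequality.
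\end{proof}

\begin{proposition}\label{prop:apriori}
Let $\cN\ne\emptyset$, $n=\min\cN$ and $b^-=b(\min E)$. On $\kappa>0$, the function $u=p/\kappa$ is decreasing, and
\[
0<1-u\le\frac{(1+\kappa^2)^2}{Q(1+\kappa^2,b^-)},\qquad\kappa\le\frac{\sinh(\pi p/n)}{\sin(\pi/n)},\qquad\frac{\kappa^2}{\sinh^2(\pi p/n)}\le b^-\le Cn^2,
\]
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
At $\kappa=i$, formula \eqref{eq:prep} reads $1=\lambda+\int_ES(0,b)g\dd\nu$. So the claims about $u$ follow from \eqref{eq:S}.

The inverse of $p$ is odd and univalent in the strip $|\Im p|<n/2$. Hence $\kappa^2=f(\sinh^2(\pi p/n))$, where $f$ is univalent on $\mathbb C\setminus(-\infty,-1]$, preserves the upper half-plane, and has $f(0)=0$. By the Nevanlinna representation, $f(x)/x$ is nonincreasing on $(-1,\infty)$. Comparing with $p=i$ gives the bound on $\kappa$. The function $f$ omits the value $q(\min E)^2$, of modulus $b^-$. So Koebe's quarter theorem gives $b^-\ge f'(0)\ge\kappa^2/\sinh^2(\pi p/n)$.

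Finally, let $b^->4$. In the upper half of the disc $|\kappa|<\sqrt{b^-}$, the function $\Im p$ is positive and harmonic, and it vanishes on the diameter. By the boundary Harnack inequality and $p(i)=i$, it is comparable to $\Im\kappa$ on the half-disc of half the radius. At the point $q(\nu)$ of modulus $\frac12\sqrt{b^-}$ we have $\Im p<n/2$. Thus $b^-\le Cn^2$.
\end{proof}

\subsection{Floquet multipliers of the chord transformation}

Now suppose in addition that $K$ is a solution. By Proposition~\ref{prop:ids}, its chords join $\gamma(s)$ to $\gamma(s+2\alpha)$. By Proposition~\ref{prop:darboux}, $k(s+2\alpha)=k(s)-6\phi'(s)$. So \eqref{eq:intertwine} shows that $\psi\mapsto(D\psi)(\cdot-2\alpha)$ acts on the solutions of $\cL\psi=z\psi$. This operator is entire in $z$, commutes with $M(z)$, and equals $2\mu$ times the identity at $z=0$.

Let $\psi$ be the Floquet solution that belongs to $\kappa$, locally chosen holomorphic and nonzero, and let $\tilde\psi=\psi(\cdot+2\alpha)$. Then $D\psi=\upsilon\tilde\psi$ with $\upsilon$ holomorphic in $\cD$. By \eqref{eq:intertwine},
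\[
v(\kappa)=\frac{(\partial-\phi)\tilde\psi}{(\partial+\phi)\psi}=\frac{z-2\mu}{\upsilon}
\]
is independent of $s$, and $v=-1$ over $z=0$.

The function $v$ vanishes exactly when $\tilde\psi$ is a multiple of $\exp\int\phi$. It has a pole exactly when $\psi$ is a multiple of $\exp(-\int\phi)$. By \eqref{eq:riccati}, these are the positive solutions at $z=2\mu$ and $z=-2\mu$. So they correspond to two real points $\pm\kappa_0$, with $\kappa_0>0$. The second expression for $v$ shows that the zero is simple. On the slits $v$ is real, finite and nonzero, and on $C_N$ we have $ve^{-2\alpha p}=1+O(1/N)$ by \eqref{eq:wkb}. By the argument principle, the pole is simple too. Therefore
\[
\Omega=\log v-2\alpha p,\qquad\Omega_0=\log\frac{\kappa-\kappa_0}{\kappa+\kappa_0}
\]
have branches on $\cD\setminus[-\kappa_0,\kappa_0]$ which are real for $\kappa>\kappa_0$. Their difference is holomorphic in $\cD$ and is $O(1/N)$ on $C_N$. On the slit $q(E_n)$, $\Im\Omega$ is a constant $r_n$ with
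\begin{equation}\label{eq:quant}
r_n=\pi(m_n-n\rho),\qquad m_n\in\mathbb Z.
\end{equation}
The function $\Omega(\kappa)+\Omega(-\kappa)$ is holomorphic in $\cD$, has constant imaginary part on each slit, and tends to $0$ on $C_N$. By the argument principle, its values lie on countably many lines, so it vanishes. Thus $\Omega$ is odd.

From now on we also regard $\Omega$ as a function of $p$, and we put $p_0=p(\kappa_0)$.

\begin{proposition}\label{prop:omega}
We have $\Im\Omega(i)=\pi-2\alpha$. For every $n\in\cN$ we have $m_n\ge2$, and $0<r_n<\Im\Omega$ at the point $p=in/2$. There is a nonnegative measure $\sigma$ on the segments in the first quadrant such that, for real $p^2$,
\begin{equation}\label{eq:orep}
\Omega=\log\frac{p-p_0}{p+p_0}-\Delta(p),\qquad\Delta(p)=p\int\frac{\dd\sigma(q)}{|q^2-p^2|^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cD_+$ be the part of $\cD$ in the open first quadrant. Consider $H=a_1\Omega+a_2p+a_3z$ with real coefficients, not all zero. Its imaginary part is constant on each slit, equals $a_1\pi$ on $(0,\kappa_0)$, and vanishes on $(\kappa_0,\infty)$. Its real part vanishes on the imaginary axis. Near $\kappa_0$ it is $a_1\log(\kappa-\kappa_0)+O(1)$.

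Let $\Sigma=\{\Re h<0,\ 0<\Im h<\pi\}$. Let $\Lambda$ be the sector $a_3\{0<\arg h<\frac{3\pi}2\}$ if $a_3\ne0$, and $a_2\{0<\arg h<\frac\pi2\}$ otherwise. Up to paths that run back and forth along lines, the image of the outer boundary of $\cD_+$ is the sum of the boundaries of $a_1\Sigma$ and $\Lambda$. The slits contribute no winding. So, for $h$ outside countably many lines,
\begin{equation}\label{eq:count}
\#\{\kappa\in\cD_+:H(\kappa)=h\}=\mathbf 1_{a_1\Sigma}(h)+\mathbf 1_\Lambda(h).
\end{equation}

First, \eqref{eq:count} shows that $\Omega(\cD_+)\subset\Sigma$. Together with $v(i)=-1$, this gives $\Im\Omega(i)=\pi-2\alpha$.

Next, \eqref{eq:count} shows that $\Omega+a_2p$ is injective on $\cD_+$ for every real $a_2$. So $\mathrm d\Omega/\mathrm dp$ is never real on $\cD_+$, and its pole at $p_0$ shows that its imaginary part is negative. Thus $\Im\Omega$ decreases strictly along horizontal lines in the $p$-plane, which gives the bounds on $r_n$.

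On each segment $\mathrm d\Omega/\mathrm dp$ is real. By the Cauchy--Riemann equations, it is therefore nonincreasing along the upper side and nondecreasing along the lower side. So the jump $j$ of $\Omega$, upper value minus lower value, is real and concave. It vanishes at the ends, hence $j\ge0$. Apply Cauchy's formula to $\Omega-\log\frac{p-p_0}{p+p_0}$ and combine the four symmetric segments. This gives \eqref{eq:orep} with $\mathrm d\sigma=\frac2\pi\Im(q^2)\,j\dd q$.

Finally, $m_n\ge1$ because $r_n>0$. Suppose that $m_n=1$. Then $(\Omega+2\alpha p-i\pi)/z$ is real on the boundary of the slit $q(E_n)$. It is not constant there, because $\Omega$ is singular at $\kappa_0$. So for a suitable $a_3$, the function $H=\Omega+2\alpha p+a_3z$ equals $i\pi$ at two points of that boundary. It also equals $i\pi$ at $\kappa=i$ and at $\kappa=0$.

Consider the four small quadrants with vertex $i\pi$. The part of $\cD_+$ near each of the first three points covers at least two of them, and the part near $0$ covers at least one. So four generic points, one in each quadrant, have at least seven preimages in total. But \eqref{eq:count} allows at most five.
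\end{proof}

\subsection{A trace inequality}

Assume that $\cN\ne\emptyset$, and put
\[
d_1=\kappa_0-p_0>0,\qquad b_0=1+\kappa_0^2,\qquad W=\Omega-\Omega_0-(p-\kappa)\,\Omega_0'(\kappa).
\]
Let $x=\kappa^3+\kappa$ and $\zeta=x^2$, and let $x_0,\zeta_0$ be their values at $\kappa_0$. We identify $E$ with its image under $\nu\mapsto\zeta=b^2(b-1)$. Summing over the three roots $\kappa_j$ of $\kappa^3+\kappa=x$, define
\[
T(\zeta)=\frac1x\sum_{j=1}^3\frac{W(\kappa_j)}{3\kappa_j^2+1}-\frac{2d_1}{\zeta-\zeta_0}.
\]
The sum is the trace of the differential $W\dd\kappa$, so it is regular at the branch points. The function $W$ is odd, and its only poles in $\cD$ are simple poles at $\pm\kappa_0$ with residue $d_1$. Hence $T$ is holomorphic in $\mathbb C\setminus E$, and $T=O(N^{-6})$ on the image of $C_N$.

\begin{proposition}\label{prop:trace}
Suppose that $b^->b_0$. For $\nu\in E_n$ let $b=b(\nu)$, $\kappa=\sqrt{b-1}$, $p=p(\kappa)$ and
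\[
\mathcal J=r_n-\vartheta_{\kappa_0}(\nu)-(n-\nu)\,\vartheta_{\kappa_0}'(\nu).
\]
Then the boundary values of $T$ satisfy
\[
\frac{b(3b-2)}3\Re T\le-\frac{\mathcal J}\nu-\frac{\Delta(p)}{2\kappa}-d_1S(b,b_0).
\]
\end{proposition}

\begin{proof}
Let $f$ be $p-\kappa$ or $\Omega-\Omega_0$. The sum $\sum_jf(\kappa_j)$ is continuous across the gaps, hence entire in $x$. It tends to $0$ on the contours, so it vanishes. Let $\kappa_1=\kappa$, and let $\kappa_2$ be the upper root. On one side of the gap we then have
\[
f(\kappa_{2,3})=-\tfrac12f(\kappa)\pm(ih+h'),
\]
where $h'$ is real, and $h$ equals $\frac12(n-\nu)$ or $r_n-\vartheta_{\kappa_0}(\nu)$, respectively. Denote the derivative in $x$ by a dot. Then $\dot\kappa_j=1/(3\kappa_j^2+1)$ and
\[
\sum_j\dot\kappa_j=0,\quad\dot\kappa_2-\dot\kappa_3=i\dot\nu,\quad\sum_j\Omega_0'(\kappa_j)\dot\kappa_j=\frac{2x_0}{\zeta-\zeta_0},\quad\Omega_0'(\kappa_2)\dot\kappa_2-\Omega_0'(\kappa_3)\dot\kappa_3=2i\dot\nu\,\vartheta'_{\kappa_0}(\nu).
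\]
The terms with $h'$ are purely imaginary, and we obtain
\[
x\Re T=\tfrac32\dot\kappa\,W(\kappa)-\dot\nu\,\mathcal J+\frac{x_0(p-\kappa)-2d_1x}{\zeta-\zeta_0}.
\]
Here $\dot\kappa=1/(3b-2)$, $\dot\nu=3\kappa\dot\kappa/\nu$, $x=\kappa b$ and $\zeta-\zeta_0=(b-b_0)Q$, where $Q=Q(b,b_0)$. Put $u=p/\kappa$ and $u_0=p_0/\kappa_0$, so that $u\le u_0\le1$ by Proposition~\ref{prop:apriori}. Then
\begin{equation}\label{eq:trace}
\frac{b(3b-2)}3\Re T=\frac{W(\kappa)}{2\kappa}-\frac{\mathcal J}\nu-\frac{(3b-2)\big(b_0\kappa_0(1-u)+2bd_1\big)}{3(b-b_0)Q}.
\end{equation}
By \eqref{eq:orep}, $\Omega-\Omega_0=-\Delta(p)-2\artanh(p_0/p)+2\artanh(\kappa_0/\kappa)$. Since $\artanh$ is convex,
\[
\frac{W(\kappa)+\Delta(p)}{2\kappa}\le\frac{\kappa_0}{b-b_0}\Big(2-u-\frac{u_0}u\Big)\le\frac{\kappa_0(1-u_0)}{b-b_0}=\frac{d_1}{b-b_0}.
\]
Insert this and $\kappa_0(1-u)\ge d_1$ into \eqref{eq:trace}. The claim follows from the identity
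\[
3Q-(3b-2)(2b+b_0)=-3(b-b_0)(b+b_0-\tfrac13).\qedhere
\]
\end{proof}

We shall average this inequality against a reflectionless measure, in the sense of \cite{Cr}, which favours the first gap. Let $\zeta^-$ be the least value of $\zeta$ on $E$.

\begin{proposition}\label{prop:measure}
There are probability measures $\mathfrak m_N$ on $E$ such that, as $N\to\infty$,
\[
\int\Re T\dd\mathfrak m_N=O(N^{-5}),\qquad\Big(\int\frac{\dd\mathfrak m_N}\zeta\Big)^{-1}=O(N^3),\qquad\int\frac{\zeta^-}{\zeta^2}\dd\mathfrak m_N\ge\frac12\int\frac{\dd\mathfrak m_N}\zeta.
\]
If $\cN$ is finite, then $\Re T\ge0$ somewhere on $E$.
\end{proposition}

\begin{proof}
Let $[\zeta_j^-,\zeta_j^+]$, $1\le j\le l$, be the components of $E$ inside the image of $C_N$, in increasing order. Put
\[
F(\zeta)=\big((\zeta_1^--\zeta)(\zeta_1^+-\zeta)\big)^{-1/2}\prod_{j=2}^l\Big(\frac{\zeta_j^--\zeta}{\zeta_j^+-\zeta}\Big)^{1/2},\qquad F(0)>0.
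\]
This function is real off these intervals, is positive imaginary on their upper sides, and behaves like $-1/\zeta$ at infinity. So $F(\zeta)=\int(\zeta'-\zeta)^{-1}\dd\mathfrak m_N(\zeta')$ for a probability measure $\mathfrak m_N$ on them.

By Cauchy's theorem, $\int\Re T\dd\mathfrak m_N=-\frac1{2\pi i}\oint TF\dd\zeta$ over the image of $C_N$. No gap meets the annulus on which \eqref{eq:wkb} holds, so $\oint|F||\mathrm d\zeta|=O(N)$. This gives the first claim. The next two follow from $F(0)\ge(\zeta_1^-\zeta_l^+)^{-1/2}$ and
\[
2\frac{F'(0)}{F(0)}=\frac1{\zeta_1^-}+\frac1{\zeta_1^+}-\sum_{j\ge2}\Big(\frac1{\zeta_j^-}-\frac1{\zeta_j^+}\Big)\ge\frac1{\zeta_1^-}.
\]
If $\cN$ is finite, then $\mathfrak m_N$ is eventually independent of $N$, so $\int\Re T\dd\mathfrak m_N=0$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Counterexamples}

A disc with perimetral density $\rho$ has density $G(\rho)$, and a diagonal spanning $m$ sides of a regular $n$-gon cuts off the fraction $P_{n,m}$ of its area, where
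\[
G(\rho)=\rho-\frac{\sin2\pi\rho}{2\pi},\qquad P_{n,m}=\frac mn-\frac{\sin(2\pi m/n)}{n\sin(2\pi/n)}.
\]

\begin{proposition}\label{prop:range}
Let $2\le m<n/2$. The solutions $K_\tau$, $0<\tau<1$, attain every perimetral density in $I_{n,m}$, and every density strictly between $G(\rho_{n,m})$ and $P_{n,m}$.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:lame}. Let $Z$ be the set of $(\tau,r)$ with $\beta(\tau,r)=2\pi m/n$. Locally uniformly in $\tau$, we have $\phi(r/2)\to0$ as $r\to0$, and $\phi(r/2)\to\infty$ as $r\to2\omega$. So $\beta$ tends to $\pi$ and to $2\pi/n$, respectively. Thus, for each $\tau_1<1$, the set $Z$ separates two opposite sides of the rectangle $0\le\tau\le\tau_1$, $0\le r/2\omega\le1$. It therefore contains a connected set joining $\tau=0$ to $\tau=\tau_1$. By Proposition~\ref{prop:lame}, both densities are continuous functions on this set. It remains to find their values at the two ends.

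At $\tau=0$, the curve $\gamma$ is a positive multiple of $-ie^{2is/n}$, and $\phi$ is a constant with $\phi(\phi+2\cot r)=\frac43(1-n^{-2})$. Write $\phi=\frac2n\cot\alpha$. Then $r=\vartheta_{\cot\alpha}(n)$ and $n\beta/2=n\alpha+r$. So $Z$ has exactly one point with $\tau=0$, and there $\rho=\rho_{n,m}$.

Now let $\tau\to1$ in $Z$. We claim that $r$ stays bounded. Suppose that $r\to\infty$ along a subsequence. The function $\sn'r/\sn r$ decreases on $(0,2\omega)$, and its value at $r=2$ tends to $\sech^22/\tanh2<\frac12$. Since $A\ge1$ and $\eta(r/2)\le\sn'r/\sn r$, eventually $\phi(r/2)\ge\frac12$. By Proposition~\ref{prop:polygon}, $\arg\boldsymbol w\to\frac\pi n-\frac\pi2$. So $\beta\to2\pi/n$, which contradicts $m\ge2$.

As $r$ is bounded and $\omega\to\infty$, the perimetral density tends to $m/n$. After rescaling, the chord from $\gamma(\omega)$ to $e^{2\pi im/n}\gamma(\omega-r)$ tends to a diagonal of the limiting polygon. So the density tends to $P_{n,m}$.
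\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use only even $n$, so that $K_\tau$ is centrally symmetric. For $m/n$ in a compact subset of $(0,\frac12)$, formula \eqref{eq:rho} gives
\[
G(\rho_{n,m})=G\Big(\frac mn\Big)-\frac3\pi\cdot\frac{\sin(2\pi m/n)}{n^2}+O(n^{-4}),\qquad P_{n,m}=G\Big(\frac mn\Big)-\frac\pi3\cdot\frac{\sin(2\pi m/n)}{n^2}+O(n^{-4}).
\]
Since $\pi\ne3$, the attained densities contain an interval of length comparable to $n^{-2}$ within distance $O(n^{-2})$ of $G(m/n)$. For an irrational $\rho$, Dirichlet's theorem gives infinitely many pairs with $n$ even and $|\rho-m/n|\le4/n^2$. So $G(\rho)$ is not a Lebesgue density point of the set of densities that are not attained. Hence that set is null.

Now take $m=2$ and let $n\to\infty$. Then $n\pi\rho_{n,2}$ tends to the root $x$ of $x+\arg(x^2/3-1+ix)=2\pi$. The left side is increasing and is less than $6.24$ at $5.71$. So $x>5.71>6^{1/3}\pi$, and
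\[
\lim n^3G(\rho_{n,2})=\frac{2x^3}{3\pi}>4\pi^2=\lim n^3P_{n,2}.
\]
Therefore the intervals $(P_{n,2},G(\rho_{n,2}))$ for consecutive large even $n$ overlap. They cover all small densities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertion is contained in Proposition~\ref{prop:range}. The set $\mathcal I$ has full measure by \eqref{eq:rho} and the density point argument above.

Let $\rho<\frac15$. It suffices to find $n$ and $m\ge2$ such that $r=\pi(m-n\rho)$ satisfies $0<r\le\alpha$ and $nr\le3t$. Indeed, then $m<n/2$ and $rt<1$, and
\[
\cot\vartheta_t(n)=\frac n{3t}-\frac{1+3t^2}{3nt}\le\frac1r-\frac r3-\frac r{9t^2}<\frac1r-\frac r3-\frac{r^3}9<\cot r,
\]
so $\rho\in I_{n,m}$.

We have $3t>4.12$. If $\rho$ is irrational, take a convergent $m/n>\rho$ with large $n$, for which $nr<\pi$. If $\rho=l/q$ in lowest terms, solve $mq-nl=1$ with $2\le m\le l+1$. Then $r=\pi/q\le\alpha$ and $nr\le\pi(l+1-1/q)/l$. This is less than $3t$ in each of the following cases:
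\begin{itemize}
\item $l\ge4$, where $nr<3.93$;
\item $l=3$, where $q\ge16$, $nr<4.19$ and $3t>4.4$;
\item $l=2$ and $q=11$, where $nr<4.58$ and $3t>4.66$;
\item $l=2$ and $q\ge13$, where $nr<4.72$ and $3t>5.7$;
\item $l=1$ and $q=7$, where $nr<5.84$ and $3t>6.2$;
\item $l=1$ and $q\ge8$, where $nr<2\pi$ and $3t>7.2$.
\end{itemize}
Only $\rho=\frac16$ is left out.
\end{proof}

\subsection{The Diophantine obstruction}

In the rest of the paper, $K$ is a solution as in Theorem~\ref{thm:C}. By Proposition~\ref{prop:reg}, its boundary is smooth with positive curvature. By Proposition~\ref{prop:p}, $\cN\ne\emptyset$. Let $n=\min\cN$.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:C}]
Put $\varepsilon=\arctan p_0-\arctan t$. Since $\Im\Omega(i)=\pi-2\alpha=2\arctan t$, formula \eqref{eq:orep} gives
\begin{equation}\label{eq:eps}
\int\frac{\dd\sigma(q)}{|q^2+1|^2}=2\varepsilon,\qquad\text{so that }0\le\varepsilon<\alpha.
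\end{equation}
Let $y=n/2\ge\frac32$. On the support of $\sigma$ we have $\Im q\ge y$, and therefore
\[
4|q^2+1|^2-3|q^2+y^2|^2=(|q|^2-3y^2+4)^2+8y^2-12+(12y^2-16)\big((\Im q)^2-y^2\big)\ge0.
\]
Evaluating \eqref{eq:orep} at $p=iy$ and using Proposition~\ref{prop:omega}, we obtain
\begin{equation}\label{eq:weak}
0<r_n<2\arctan\frac{2p_0}n-\frac34n\varepsilon.
\end{equation}
As a function of $\varepsilon\in[0,\alpha]$, the right side has the increasing derivative $n(1+p_0^2)/(y^2+p_0^2)-\frac34n$, so it is convex. At $\varepsilon=\alpha$ it equals $\pi-\frac34(m_n\pi-r_n)$, which is less than $r_n$ because $m_n\ge2$. So $r_n$ is less than its value at $\varepsilon=0$:
\[
0<\pi(m_n-n\rho)=r_n<2\arctan(2t/n).
\]
The last bound is less than $\pi-2\alpha$, which forces $m_n<n/2$. Hence $\rho\in J_{n,m_n}$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:C}]
Since $\frac16\in J_{11,2}$, Theorem~\ref{thm:B} allows us to assume that $\rho\ge\frac15$, so $t<2$. Suppose that $\rho\notin\mathcal I$. By \eqref{eq:quant} and Proposition~\ref{prop:omega}, for every $j\in\cN$ we have $m_j\ge2$ and
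\begin{equation}\label{eq:hyp}
r_j\ge\vartheta_t(j).
\end{equation}
Indeed, $r_j<\vartheta_t(j)<\pi-2\alpha$ would give $m_j<j/2$ and $\rho\in I_{j,m_j}$. We show that \eqref{eq:hyp} is impossible when $n$ is large. Below, $c$ and $C$ denote positive absolute constants.

Put $d_2=p_0-t\ge0$. By \eqref{eq:weak}, $\varepsilon\le C/n$, so $p_0$ is bounded and $c\varepsilon\le d_2\le C\varepsilon$. Then \eqref{eq:weak} gives $\varepsilon\le Cp_0/n^2$. Using Proposition~\ref{prop:apriori}, first to bound $\kappa_0$ and $b^-$ and then to bound $d_1$, we get
\[
d_2\le Ctn^{-2},\qquad cn^2\le b^-\le Cn^2,\qquad d_1\le Ctn^{-4}.
\]
In particular, $b^->b_0$. Put $d=d_2+d_1n^{-4}>0$. We estimate the three terms of Proposition~\ref{prop:trace} at a point $\nu\in E_j$.

By \eqref{eq:hyp} and \eqref{eq:theta}, $r_j\ge\vartheta_{\kappa_0}(j)-(d_1+d_2)j/b(j)$. By \eqref{eq:theta} and \eqref{eq:S}, $\vartheta_{\kappa_0}''(\nu)\ge ct/\nu^3$. With $h=j/\nu-1$, it follows that
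\[
\mathcal J\ge-(d_1+d_2)\frac\nu b+\frac1j\big(cth^2-C(d_1+d_2)|h|\big).
\]
The last bracket is at least $-C(d_1+d_2)^2/t\ge-Cd$. It is negative only if $|h|\le\frac12$, in which case $j\ge\nu/2$. Thus
\[
\frac{\mathcal J}\nu\ge-\frac{d_1}b-\frac{Cd}b.
\]
Next, since $b_0$ is bounded and $b\ge cn^2$,
\[
S(b,b_0)-\frac1b=\frac{\frac23b-b_0(b_0-1)}{bQ(b,b_0)}\ge\frac c{b^2}.
\]
Finally, Proposition~\ref{prop:apriori} gives $cn\le p\le\kappa$. On the support of $\sigma$ we have $|q|\ge n/2$, so $|q^2+1|/|q^2-p^2|\ge cn^2/b$. By \eqref{eq:orep} and \eqref{eq:eps},
\[
\frac{\Delta(p)}{2\kappa}\ge cd_2\Big(\frac{n^2}b\Big)^{5/2}.
\]

Insert these bounds into Proposition~\ref{prop:trace} and multiply by $3b(b-1)/(3b-2)$, which is comparable to $b$. Since $n^2/b\ge cb^-/b$ and $1\ge(b^-/b)^3\ge\zeta^-/\zeta$, we find that on $E$
\[
\zeta\Re T\le Cd-\frac{cd_1}b-cd_2n^2\Big(\frac{n^2}b\Big)^{3/2}\le d\Big(C-cn^2\frac{\zeta^-}\zeta\Big).
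\]
Divide by $\zeta$ and integrate. By Proposition~\ref{prop:measure},
\[
O(N^{-5})=\int\Re T\dd\mathfrak m_N\le d\Big(C-\frac{cn^2}2\Big)\int\frac{\dd\mathfrak m_N}\zeta.
\]
If $cn^2>2C$, the right side is at most a negative multiple of $N^{-3}$. Letting $N\to\infty$ gives a contradiction. Hence $n\le n_0$, and $\rho\in J_{n,m_n}$ by the first part.
\end{proof}

\subsection{Rigid perimetral densities}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Suppose that $K$ is not an ellipse. If $\rho$ has denominator $q$, then $r_n=l\pi/q$ with $l\ge1$, and
\begin{equation}\label{eq:test}
r_n<2\arctan(2t/n)<\pi-2\alpha.
\end{equation}
For $\rho=\frac j{2j+1}$ we have $\pi-2\alpha=\pi/q$, so this is impossible.

For $\rho=\frac1q$ we have $n=m_nq-l\ge2q-l$, and \eqref{eq:test} requires $1\le l\le q-3$ and
\[
\tan\frac{l\pi}{2q}<\frac2n\cot\frac\pi q.
\]
For $q=4$ and $l=1$, the left side exceeds $0.41$ and the right side is at most $\frac27$. For $q=5$ and $l=1$, the left side exceeds $0.32$ and the right side is below $0.31$. For $q=5$ and $l=2$, the corresponding numbers are $0.72$ and $0.35$. For $q=6$, the only possibility is $l=1$, $n=11$.

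So let $\rho=\frac16$, $n=11$ and $r_n=\pi/6$. The right side of \eqref{eq:weak} is convex in $\varepsilon$ and negative at $\varepsilon=\alpha$. At $p_0=1.79$, where $\varepsilon>0.014$, it is less than $0.63-8.25\cdot0.014<\pi/6$. Hence $\sqrt3\le p_0<1.79$. Proposition~\ref{prop:apriori} now gives
\[
\kappa_0\le\frac{\sinh(1.79\pi/11)}{\sin(\pi/11)}<1.9,\qquad b^->3\kappa_0^2>b_0.
\]
Every $j\in\cN$ satisfies $\pi/6\le r_j<2\arctan(2p_0/j)$ by Proposition~\ref{prop:omega}, so $\cN$ is finite. By Propositions~\ref{prop:measure} and~\ref{prop:trace}, $\mathcal J\le0$ at some point of some $E_j$. Since $\vartheta_{\kappa_0}$ is convex,
\[
\frac\pi6\le r_j\le\vartheta_{\kappa_0}(j)\le\vartheta_{1.9}(11).
\]
But $\cot\vartheta_{1.9}(11)=36.39/20.9>1.74>\sqrt3$, a contradiction.

Finally, let $\rho$ be an infinite continued fraction $[0;2,4,a_3,a_4,\dots]$ with all $a_i\in\{1,2\}$. Then $\rho>\frac49$ and $t<0.18$. So $\rho\in J_{n,m}$ would give $0<n(m-n\rho)<4t/\pi<\frac14$. By Legendre's criterion, $m/n$ would then equal a convergent of $\rho$, of some index $i$. As $0<m/n<\frac12$, we have $i\ge2$. Hence $n(m-n\rho)>1/(a_{i+1}+2)\ge\frac14$, a contradiction. By Theorem~\ref{thm:C}, for each of these uncountably many $\rho$, the only smooth solutions of positive curvature are ellipses.
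\end{proof}

\begin{thebibliography}{99}

\bibitem{ANRSY} M.A. Alfonseca, F. Nazarov, D. Ryabogin, A. Stancu, and V. Yaskin, \emph{Two results on the homothety conjecture for convex bodies of flotation on the plane}.

\bibitem{AK} O. Asipchuk and M. Kosmakov, \emph{Fourier harmonics and pentagonal rigidity in the planar Ulam floating body problem}, arXiv:2611.18381.

\bibitem{AKZ} O. Asipchuk, M. Kosmakov, and P. Zatitskii, \emph{Rigidity in the planar Ulam floating body problem with perimetral density $\sigma=1/6$}, Int. Math. Res. Not. (2026), no.~18, rnag203.

\bibitem{Au} H. Auerbach, \emph{Sur un probl\`eme de M. Ulam concernant l'\'equilibre des corps flottants}, Studia Math. \textbf{7} (1938), 121--142.

\bibitem{BK} A. Badanin and E. Korotyaev, \emph{Inverse problem for the L-operator in the Lax pair of the Boussinesq equation on the circle}, arXiv:2408.01873.

\bibitem{BBT} M. Bialy, G. Bor, and S. Tabachnikov, \emph{Self-B\"acklund curves in centroaffine geometry and Lam\'e's equation}, arXiv:2010.02719.

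\bibitem{Bl} W. Blaschke, \emph{Vorlesungen \"uber Differentialgeometrie II}, Springer, Berlin, 1923.

\bibitem{BMO} J. Bracho, L. Montejano, and D. Oliveros, \emph{Carousels, Zindler curves and the floating body problem}, Period. Math. Hungar. \textbf{49} (2004), no.~2, 9--23.

\bibitem{CQ} K.-S. Chou and C. Qu, \emph{Integrable equations arising from motions of plane curves}, Phys. D \textbf{162} (2002), 9--33.

\bibitem{Cr} W. Craig, \emph{The trace formula for Schr\"odinger operators on the line}, Comm. Math. Phys. \textbf{126} (1989), 379--407.

\bibitem{KO} R. Kenyon and A. Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. \textbf{131} (2006), 499--524.

\bibitem{MW} W. Magnus and S. Winkler, \emph{Hill's equation}, Interscience, New York, 1966.

\bibitem{MO} V.A. Marchenko and I.V. Ostrovskii, \emph{A characterization of the spectrum of the Hill operator}, Mat. Sb. \textbf{97} (1975), 540--606.

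\bibitem{Mc} H.P. McKean, \emph{Boussinesq's equation on the circle}, Comm. Pure Appl. Math. \textbf{34} (1981), 599--691.

\bibitem{SK} J. Satsuma and D.J. Kaup, \emph{A B\"acklund transformation for a higher order Korteweg--de Vries equation}, J. Phys. Soc. Japan \textbf{43} (1977), 692--697.

\bibitem{SW} C. Sch\"utt and E.M. Werner, \emph{Homothetic floating bodies}, Geom. Dedicata \textbf{49} (1994), 335--348.

\bibitem{V} S. Verpoort, \emph{Curvature functionals for curves in the equi-affine plane}, arXiv:0912.4075.

\bibitem{We} F. Wegner, \emph{Floating bodies of equilibrium}, Stud. Appl. Math. \textbf{111} (2003), 167--183.

\bibitem{WY} E.M. Werner and D. Ye, \emph{On the homothety conjecture}, Indiana Univ. Math. J. \textbf{60} (2011), 1--20.

\bibitem{Z} B. Zawalski, \emph{On the homothety conjecture for the body of flotation and the body of buoyancy on a plane}, arXiv:2507.11850.

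\end{thebibliography}

\end{document}
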